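\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\i{\mathrm{i}}
\def\e{\mathrm{e}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\def\Tr{\operatorname{Tr}}
\def\E{\mathcal{E}}
\def\X{\mathcal{X}}
\def\R{\mathcal{R}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\title{Existence and Global Stability of Solitons\\
in a Non-Local Chiral Quark Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the soliton energy of the NJL model with a Gaussian
four-momentum regulator, including the full Dirac sea, attains its absolute
minimum among all static chiral fields. Neither the hedgehog ansatz nor the
chiral circle is imposed. The result holds for every current quark mass
$m\ge0$ and every constituent mass above a value that lies strictly below the
point where free quarks disappear. The minimizer solves the self-consistent
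equations and is the lightest mean-field state with non-zero baryon number.
The proof rests on an exact decomposition of the sea energy into two
non-negative terms.
\end{abstract}

\section{Introduction}

Results on quark solitons in three dimensions are of two kinds:
(i) \emph{numerical solutions} of chiral models with a polarized Dirac sea,
found within a symmetry ansatz, and
(ii) \emph{existence theorems}, which need no ansatz but concern other models.

The solitons of Golli, Broniowski and Ripka \cite{source,nls,long} are of the
first kind. These authors found that a non-local regulator removes the
collapse seen with proper-time regularization \cite{collapse}, so that the
fields need not be kept on the chiral circle. Their evidence is the
convergence of an iteration among hedgehog fields at selected parameter
values. Recent calculations with a momentum-dependent mass are also numerical
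\cite{kim}. Such calculations cannot exclude a collapse along a path that the
iteration does not visit, and they do not show that a ground state exists.
The closest results of the second kind are those of Le Treust \cite{treust}
for the Friedberg--Lee model at strong coupling, which has no sea and no
pions, and those for mean-field QED \cite{bdf}.

Here we prove the existence of a ground state in the model of
ref.~\cite{source} itself. We show that no static field has a lower energy
than the vacuum (Theorem~\ref{sea}), that the soliton energy has a non-trivial
absolute minimum (Theorem~\ref{main}), and that the minimizer solves the field
equations (Theorem~\ref{EL}). We know of no earlier theorem of this type for a
three-dimensional chiral model with a Dirac sea. Without a symmetry assumption
we prove that the baryon number is $B=1$ if the valence energy is positive and
$B\ge1$ otherwise. Among hedgehogs we also obtain a minimizer with exactly
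$B=1$ (Theorem~\ref{hh}).

\section{Basic Properties of the Dirac Sea}

We set the cut-off $\Lambda=1$ and fix $m\ge0$, $M>0$ and the number of colors
$N_c$. The chiral field is $\Phi=(S,P_1,P_2,P_3)$, and $\phi=\Phi-(M,0,0,0)$
is its deviation from the vacuum. The Hermitian matrices $\Gamma_0=\beta$,
$\Gamma_a=\i\beta\gamma_5\tau_a$ obey $\{\Gamma_a,\Gamma_b\}=2\delta_{ab}$ for
$a,b=0,\dots,3$. With $\vec p=-\i\vec\nabla$ and $\rho=\e^{-\vec p^2/2}$, the
Dirac Hamiltonian on $L^2(\mathbb R^3,\mathbb C^8)$ at Euclidean energy
$\omega$ is
\begin{equation}
 h_\phi(\omega^2)=\vec\alpha\cdot\vec p+\beta m
   +\e^{-\omega^2}\left(M\beta\rho^2+V_\phi\right),
 \qquad V_\phi=\rho\,(\Gamma\cdot\phi)\,\rho .
\end{equation}
The propagator $\R_\phi=(\i\omega+h_\phi)^{-1}$ has norm at most $1/|\omega|$.
We write $k=(\omega,\vec k)$, $\int_k=\int\d^4k/(2\pi)^4$ and
$\int_{\vec q}=\int\d^3q/(2\pi)^3$, and we denote positive constants by $c,C$.
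The gap equation fixes the coupling:
\begin{equation}
 \frac1G=8N_c\int_k\frac{\e^{-k^2}(\e^{-k^2}+m/M)}{D(k^2)},
 \qquad D(s)=s+(m+M\e^{-s})^2 .
\label{gap}
\end{equation}
For a Schwartz field $\phi$ the operator $V_\phi$ is of trace class. The energy
of the sea and the meson fields, measured from the vacuum, is then \cite{long}
\begin{equation}
 \E(\phi)=\frac1{2G}\int(\Phi^2-M^2)\,\d^3x
  -N_c\int\frac{\d\omega}{2\pi}
   \ln\left|\det\left(1+\e^{-\omega^2}\R_0V_\phi\right)\right| .
\label{Esea}
\end{equation}
The phase of the determinant cancels between $\omega$ and $-\omega$.

The natural space of fields is defined by $f(k)=\e^{-k^2}/\sqrt{D(k^2)}$ and
the kernel
\begin{align}
 w(\vec q)&=\frac1{2G}-4N_c\int_k f(k)f(k+q)\nonumber\\
 &=4N_c\frac mM\int_k\frac{\e^{-k^2}}{D(k^2)}
   +2N_c\int_k\left[f(k+q)-f(k)\right]^2 ,
\label{w}
\end{align}
where $q=(0,\vec q)$ and the second line uses (\ref{gap}). Since $f$ is a
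positive Schwartz function, $c\min(\vec q^2,1)\le w\le1/2G$. Let $\X$ be the
Hilbert space obtained by completing the real Schwartz fields in the norm
\[
 \|\phi\|_w^2=\int_{\vec q}w(\vec q)\,|\hat\phi(\vec q)|^2 .
\]
For $m>0$ it is the space of all square-integrable fields. For $m=0$ it also
contains the decaying fields with square-integrable gradient.

\begin{lemma}\label{V}
Let $\phi_L$ be the part of $\phi\in\X$ with momenta $|\vec q|\le L$, where
$L\ge1$. Then
\begin{equation}
 \sup|\phi_L|\le C_L\|\phi\|_w,\qquad
 \|V_\phi\|\le\sup|\phi_L|+C\e^{-L^2/4}\|\phi\|_w .
\label{Vbound}
\end{equation}
The operator $V_\phi$ is compact. If the fields converge weakly in $\X$, the
operators $V_\phi$ converge strongly.
\end{lemma}

\begin{proof}
The first bound is the Schwarz inequality, since $1/w$ is locally integrable
in three dimensions. For the second, apply
$\Tr V_\phi^2=C\int_{\vec q}\e^{-\vec q^2/2}|\hat\phi|^2$ to $\phi-\phi_L$.
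By density, $V_\phi$ is a norm limit of trace-class operators and hence
compact. Under weak convergence the parts $\phi_L$ converge pointwise and
boundedly, so they converge strongly as multiplication operators. The
remaining part of $V_\phi$ is uniformly small for large $L$.
\end{proof}

We need one estimate on determinants. Fix $\phi\in\X$ and a Schwartz field
$\eta$, and put $T=\e^{-\omega^2}\R_\phi V_\eta$. For $|t|,|\omega|\le1$ the
essential spectrum of $h_{\phi+t\eta}(\omega^2)$ stays away from zero. As this
parameter set is compact, a fixed small interval around zero contains at most
some number $\nu$ of eigenvalues. For all $\omega\neq0$, therefore,
$\R_{\phi+t\eta}$ is the sum of a uniformly bounded operator and one of rank at
most $\nu$ and norm at most $1/|\omega|$. Apply the inequality
$|\det(1+Y+Y')|\le\det(1+|Y|)\det(1+|Y'|)$ of ref.~\cite{ss} to $1+tT$ and to
its inverse $1-t\e^{-\omega^2}\R_{\phi+t\eta}V_\eta$. This gives, for $|t|\le1$,
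\begin{equation}
 \bigl|\ln|\det(1+tT)|\bigr|\le
 \nu\ln\left(1+C\e^{-\omega^2}|t/\omega|\right)+C\e^{-\omega^2}|t| .
\label{detbound}
\end{equation}
In particular, the integral in (\ref{Esea}) converges absolutely.

The main step is to normalize the inverse propagator so that it is unitary in
the vacuum. Regard $D$ and $f$ as functions of $(\omega,\vec p)$. Since
$\omega^2+h_0^2=D$, we have
\begin{equation}
 A_\phi=D^{-1/4}(\i\omega+h_\phi)D^{-1/4}=U+K_\phi,\qquad
 K_\phi=f^{1/2}(\Gamma\cdot\phi)f^{1/2},
\end{equation}
with $U=D^{-1/2}(\i\omega+h_0)$ unitary. The operator
\[
 X_\phi=A_\phi^\dagger A_\phi-1=U^\dagger K_\phi+K_\phi U+K_\phi^2
\]
is compact and satisfies $X_\phi\ge-1$. Put $F(x)=x-\ln(1+x)\ge0$.

\begin{theorem}\label{sea}
For every Schwartz field,
\begin{equation}
 \E(\phi)=\|\phi\|_w^2+\frac{N_c}2\int\frac{\d\omega}{2\pi}\Tr F(X_\phi).
\label{identity}
\end{equation}
This formula extends $\E$ to $\X$, with values in $[0,\infty]$, and both terms
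are weakly lower semicontinuous. In particular $\E(\phi)\ge\|\phi\|_w^2$, so
the vacuum is the unique minimum. If $\E(\phi)<\infty$ and $\eta$ is a Schwartz
field, then
\begin{equation}
 \E(\phi+\eta)-\E(\phi)=\frac1{2G}\int(2\Phi+\eta)\cdot\eta\,\d^3x
 -N_c\int\frac{\d\omega}{2\pi}\ln|\det(1+T)| .
\label{diff}
\end{equation}
\end{theorem}

Determinant inequalities have been used before to show that a constant field
minimizes an effective action: Hadamard's inequality by Lehmann
\cite{lehmann} in BCS theory, and $\ln\det(1+X)\le\Tr X$ in ref.~\cite{dsz}.
Here the weight $D^{-1/4}$ and the gap equation produce the positive kernel
(\ref{w}), and we keep the remainder exactly.

\begin{proof}
We take (\ref{identity}) as the definition and prove (\ref{diff}). At $\phi=0$
this also proves agreement with (\ref{Esea}).

Write $X=X_\phi$ and $X'=X_{\phi+\eta}$. Since $\E(\phi)<\infty$, $X$ is
Hilbert--Schmidt for almost every $\omega$. The difference $X'-X$ is of trace
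class, and $1+X$, $1+X'$ are invertible for $\omega\ne0$. Integration of the
derivative of $\Tr F$ along the segment from $X$ to $X'$ gives
\[
 \Tr F(X')-\Tr F(X)=\Tr(X'-X)-\ln\det\left[(1+X)^{-1}(1+X')\right].
\]
Because $A_{\phi+\eta}=(1+K_\eta A_\phi^{-1})A_\phi$, the last determinant is
$|\det(1+K_\eta A_\phi^{-1})|^2=|\det(1+T)|^2$. Moreover,
\[
 \Tr(X'-X)=\Tr\,(U+U^\dagger)K_\eta+\Tr\,(2K_\phi+K_\eta)K_\eta .
\]
We use $U+U^\dagger=2h_0/\sqrt D$ and the matrix traces
$\operatorname{tr}\Gamma_a\Gamma_b=8\delta_{ab}$,
$\operatorname{tr}\alpha_i\Gamma_a=0$. Equations (\ref{gap}) and (\ref{w})
then give
\[
 \frac{N_c}2\int\frac{\d\omega}{2\pi}\Tr(X'-X)
 =\frac MG\int\eta_0\,\d^3x
 +\int_{\vec q}\Bigl(\frac1{2G}-w\Bigr)(2\hat\phi+\hat\eta)^*\cdot\hat\eta .
\]
This is a direct calculation for Schwartz $\phi$, and both sides are continuous
on $\X$. Adding $\|\phi+\eta\|_w^2-\|\phi\|_w^2$ cancels the term containing
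$w$ and proves (\ref{diff}).

Under weak convergence of the fields, $X_\phi$ converges strongly for each
$\omega$, by Lemma~\ref{V}. So does $F_N(X_\phi)$, where $F_N=\min(F,N)$.
Apply Fatou's lemma to the trace, written in a fixed basis, and to the
$\omega$-integral. Letting $N\to\infty$ proves lower semicontinuity of the
second term. The first term is a squared Hilbert norm.
\end{proof}

The identity also bounds the cost of a weak field. Suppose
$\sup|\phi|\le M/5$. Since $f\le1/M$, we have $\|K_\phi\|\le1/5$. Then
$\|X_\phi\|<1/2$ and $\Tr F(X_\phi)\le\Tr X_\phi^2\le5\Tr K_\phi^2$, so that
\begin{equation}
 \E(\phi)\le\frac5{2G}\int\phi^2\,\d^3x .
\label{upper}
\end{equation}

\section{Solitons without the Hedgehog Ansatz}

We begin with free quarks. Their mass $M_q$ is the smallest positive root of
$\eps=m+M\e^{\eps^2}$. A root exists precisely when $M\le M_c$, where
\begin{equation}
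 M_c=\max_{\eps>0}\,(\eps-m)\e^{-\eps^2}=\frac{\e^{-\eps_c^2}}{2\eps_c},
 \qquad \eps_c=\frac{m+\sqrt{m^2+2}}2 .
\end{equation}
As $M\uparrow M_c$ we have $M_q\uparrow\eps_c$. For $M>M_c$ we set
$M_q=\infty$. In the chiral limit $M_c=1/\sqrt{2\e}$.

At a real energy $\eps\in[0,M_q)$ the Hamiltonian is
$H_\phi(\eps)=h_\phi(-\eps^2)$. Since $V_\phi$ is compact, its spectrum is
discrete in the vacuum gap $(-\Delta_\eps,\Delta_\eps)$, where
\[
 \Delta_\eps^2=\eps^2+\min_{s\ge-\eps^2}D(s)>\eps^2 .
\]

Without grand spin we need another way to identify the valence orbit. We count
levels relative to the vacuum, as is done for the charge in mean-field QED
\cite{bdf}. For orthogonal projectors with compact difference
$Q=\Theta-\Theta'$, define
\[
 \operatorname{ind}(\Theta,\Theta')=\dim\ker(Q-1)-\dim\ker(Q+1).
\]
We use three facts from ref.~\cite{ass}. This number is a Fredholm index, so it
is constant under norm-continuous deformations of the pair. It satisfies
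$\operatorname{ind}(\Theta,\Theta'')=\operatorname{ind}(\Theta,\Theta')
+\operatorname{ind}(\Theta',\Theta'')$. Finally, the eigenvalues $\pm x$ of $Q$
with $0<x<1$ have equal multiplicities.

For $\mu$ in the gap, let $\Theta_\phi$ project on $H_\phi(\eps)\le\mu$. If
$\mu$ is not an eigenvalue, then
\begin{equation}
 \Theta_\phi-\Theta_0=-\int\frac{\d y}{2\pi}
 \left[(H_\phi-\mu-\i y)^{-1}-(H_0-\mu-\i y)^{-1}\right],
\label{proj}
\end{equation}
which is compact. Thus $N_\phi(\mu)=\operatorname{ind}(\Theta_\phi,\Theta_0)$
is defined throughout the gap, and it increases at each eigenvalue by the
multiplicity. We number the levels by
\[
 \lambda_j(\eps,\phi)=\inf\{\mu\in(-\Delta_\eps,\Delta_\eps):N_\phi(\mu)\ge j\},
 \qquad j\in\mathbb Z,
\]
with $\lambda_j=\Delta_\eps$ if the set is empty. These levels satisfy
\begin{gather}
 |\lambda_j(\eps,\phi)-\lambda_j(\eps',\phi')|
   \le\|H_\phi(\eps)-H_{\phi'}(\eps')\|,
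\label{lip}\\
 \lambda_j(\eps,\bar\phi)=-\lambda_{1-j}(\eps,\phi),\qquad
 \E(\bar\phi)=\E(\phi),
\label{conj}
\end{gather}
where $\bar\phi$ is obtained from $\phi$ by $P_a\to-P_a$.

To see (\ref{lip}), join the two Hamiltonians by a segment, which consists of
operators of the same form. Deformation invariance of the index makes
$\lambda_j$ continuous along it. Neither the eigenvalues nor the gap edges
move faster than the norm of the perturbation. Equation (\ref{conj}) holds
because the unitary matrix $\i\beta\gamma_5$ transforms $h_\phi$ into
$-h_{\bar\phi}$.

The valence energy is the first solution of $\lambda_1(\eps,\phi)=\eps$. It is
set to zero once the level has entered the sea, where it is already counted in
$\E$. More generally, put
\begin{equation}
 \eps_j(\phi)=\inf\{\eps\in[0,M_q):\lambda_j(\eps,\phi)\le\eps\},
\end{equation}
with $\eps_j=M_q$ if the set is empty. By continuity, an infimum below $M_q$ is
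attained. The energy with $n$ quarks in the valence orbit, $1\le n\le N_c$, and
its infimum are
\begin{equation}
 E_n(\phi)=n\,\eps_1(\phi)+\E(\phi),\qquad I_n=\inf_{\phi\in\X}E_n(\phi).
\end{equation}
This is the energy of refs.~\cite{source,long}, now defined for arbitrary
fields.

\begin{theorem}\label{main}
For every $m\ge0$ and $N_c\ge1$ there is a number $M_*<M_c$ such that the
following holds for all $M>M_*$ and $1\le n\le N_c$. The infimum $I_n$ is
attained at a field $\phi\ne0$, and
\[
 0<I_n<nM_q .
\]
Every minimizing sequence has a subsequence that, after translations,
converges in the norm of $\X$ to a minimizer.
\end{theorem}

We first show that the quarks bind, and then that a minimizing sequence cannot
lose its valence orbit.

\begin{lemma}\label{bind}
There is $M_*<M_c$ such that, for each $M>M_*$, some radial Schwartz field with
$P_a=0$ has $E_n<nM_q$ for all $n\ge1$.
\end{lemma}

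\begin{proof}
Since $E_n\le nE_1$, it suffices to take $n=1$. Let $\phi=(\sigma,0,0,0)$. By
(\ref{conj}), $\lambda_0=-\lambda_1$, so $\lambda_1$ is the distance of the
spectrum from zero. Apply $H_\phi(\eps)$ to $u(\vec x)\xi$, where $u$ is a
normalized function and $\xi$ is a constant unit spinor with $\beta\xi=\xi$.
The kinetic and mass terms give orthogonal vectors, so
\begin{equation}
 \lambda_1^2\le\|\vec p\,u\|^2+\|Wu\|^2,\qquad
 W=m+\e^{\eps^2}\rho(M+\sigma)\rho .
\label{trial}
\end{equation}
Fix a normalized Gaussian $u_1$ and let $\chi(\vec x)=\e^{-\vec x^2}$.

For $M>M_c$ we only need a field of finite energy. Take $u=u_1$,
$\eps^2>\|\vec p\,u_1\|^2+m^2$ and $\sigma=-M\chi(\vec x/R)$. As $R\to\infty$,
$Wu\to mu$. Hence $\eps_1\le\eps$ for large $R$, and $\E$ is finite by
(\ref{detbound}).

For $M=M_c$ the function $D$ has a \emph{double} zero at $-\eps_c^2$. Its second
derivative is bounded for $s\ge-\eps_c^2$, so $D(s)\le C(s+\eps_c^2)^2$ there.
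Choose
\[
 u=R^{-3/2}u_1(\vec x/R),\qquad
 \sigma=-\kappa R^{-4}\chi(\vec x/R),\qquad
 \eps^2=\eps_c^2-R^{-2}.
\]
Subtract $\eps^2$ from the bound in (\ref{trial}) and expand in $\sigma$. The
term independent of $\sigma$ is
\[
 \langle u,D(\vec p^2-\eps^2)u\rangle\le CR^{-4}\|(\vec p^2+1)u_1\|^2 .
\]
Since $m+M_c\e^{\eps_c^2}=\eps_c$, the linear term is
\[
 -2\kappa R^{-4}\Bigl[\eps_c\e^{\eps_c^2}\int\chi u_1^2\,\d^3x+o(1)\Bigr].
\]
The quadratic term is $O(R^{-8})$. For a fixed large $\kappa$ the sum is
strictly negative for all large $R$. Then $\eps_1\le\eps$, and (\ref{upper})
gives, for large $R$,
\[
 E_1\le\eps+\frac5{2G}\int\sigma^2\,\d^3x
 \le\eps_c-\frac1{2\eps_cR^2}+\frac C{R^5}<\eps_c .
\]
Now keep $u$, $\sigma$ and $\eps$ fixed and lower $M$. The coupling $G$ and the
bound (\ref{trial}) are continuous in $M$, and $M_q\to\eps_c$ as
$M\uparrow M_c$. The strict inequalities therefore persist in an interval below
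$M_c$.
\end{proof}

\begin{lemma}\label{compact}
Let $\phi_l$ be bounded in $\X$, let $0\le\eps<M_q$, and suppose
$\limsup_l\lambda_1(\eps,\phi_l)\le\eps$. Then a subsequence converges weakly,
after translations, to a field $\phi$ with $\lambda_1(\eps,\phi)\le\eps$.
\end{lemma}

\begin{proof}
We suppress the fixed argument $\eps$.

\emph{Step 1: splitting into lumps.} This is the usual profile extraction
\cite{lions}. For a bounded sequence $\zeta=(\zeta_l)$, let $\gamma(\zeta)$ be
the supremum of the norms of all weak limits of translated subsequences.
Moving a maximum of $|(\zeta_l)_L|$ to the origin and using (\ref{Vbound}), we
find
\begin{equation}
 \limsup_l\|V_{\zeta_l}\|\le C_L\gamma(\zeta)
   +C\e^{-L^2/4}\limsup_l\|\zeta_l\|_w .
\label{small}
\end{equation}
Start with $\zeta^0_l=\phi_l$. Given $\zeta^{j-1}$, choose a subsequence and
points $\vec x^j_l$ such that $\zeta^{j-1}_l(\cdot+\vec x^j_l)$ converges weakly
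to a field $\phi^j$ with $\|\phi^j\|_w\ge\gamma(\zeta^{j-1})/2$. Put
$\zeta^j_l=\zeta^{j-1}_l-\phi^j(\cdot-\vec x^j_l)$. Stop if $\gamma$ vanishes.
Weak convergence gives
\[
 \|\zeta^j_l\|_w^2=\|\zeta^{j-1}_l\|_w^2-\|\phi^j\|_w^2+o(1).
\]
If the process does not stop, it follows that $\|\phi^j\|_w\to0$ and
$\gamma(\zeta^j)\to0$. By induction, each remainder tends weakly to zero around
all centers already chosen, so different centers separate as $l\to\infty$.
Along a diagonal subsequence, (\ref{small}) yields
\begin{equation}
 \phi_l=\sum_{j=1}^J\phi^j(\cdot-\vec x^j_l)+\zeta^J_l,\qquad
 \lim_{J\to\infty}\limsup_l\|V_{\zeta^J_l}\|=0 .
\label{profiles}
\end{equation}
If the process stops, the sum ends at the last lump.

\emph{Step 2: the level counts of the lumps add.} Fix $J$ and a point $\mu$ of
the gap that is not an eigenvalue of any $H_{\phi^j}$ with $j\le J$. The
Hamiltonian of the sum in (\ref{profiles}) is $H=H_0+\sum_jW_j$, where $W_j$ is
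the translate of $\e^{\eps^2}V_{\phi^j}$ by $\vec x^j_l$. Let $g_0$ and $g_j$ be
the resolvents of $H_0$ and $H_0+W_j$ at $\mu+\i y$. Then
\[
 (H-\mu-\i y)\Bigl[g_0+\sum_j(g_j-g_0)\Bigr]
 =1+\sum_{j'\ne j}W_{j'}(g_j-g_0).
\]
The product of two compact operators translated far apart tends to zero in
norm, so the right side is $1+o(1)$. Taking $y=0$ shows that $\mu$ stays a
positive distance from the spectrum of $H$ for large $l$. For each $y$ the
resolvent of $H$ equals the bracket up to $o(1)$. All resolvent differences are
bounded by $C/(1+y^2)$, so (\ref{proj}) gives
\[
 Q:=\Theta-\Theta_0=\sum_jQ_j+o(1)
\]
in norm. Here $\Theta$ belongs to $H$, and $Q_j$ is the translate of
$\Theta_{\phi^j}-\Theta_0$.

Since $Q_jQ_{j'}\to0$ for $j\ne j'$, polynomial approximation gives
$\theta(Q)=\sum_j\theta(Q_j)+o(1)$ for every continuous $\theta$ with
$\theta(0)=0$. Choose $0<\delta<1/2$ such that no $Q_j$ has an eigenvalue with
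$1-2\delta<|x|<1$. For large $l$, the number of eigenvalues of $\pm Q$ in
$[1-\delta,1]$ is then $\sum_j\dim\ker(Q_j\mp1)$. The eigenvalues of $Q$ other
than $\pm1$ cancel in pairs. Hence
\[
 \operatorname{ind}(\Theta,\Theta_0)=\sum_{j\le J}N_{\phi^j}(\mu).
\]

\emph{Step 3: one lump carries the valence orbit.} If
$\mu<\min_{j\le J}\lambda_1(\phi^j)$, every term in the last sum is at most
zero. The level $\lambda_1$ of $H$ is then at least $\mu$ for large $l$. By
(\ref{lip}) and (\ref{profiles}),
\[
 \inf_j\lambda_1(\phi^j)\le\liminf_l\lambda_1(\phi_l)\le\eps .
\]
At least one lump is present, since otherwise
$\lambda_1(\phi_l)\to\Delta_\eps>\eps$. If there are infinitely many, then
$\lambda_1(\phi^j)\to\Delta_\eps$. The infimum is therefore attained by one of
the $\phi^j$, and this field is the weak limit of $\phi_l(\cdot+\vec x^j_l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
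Lemma~\ref{bind} gives $I_n<nM_q$. A minimizing sequence $\phi_l$ is bounded in
$\X$ by Theorem~\ref{sea}. Along a subsequence,
$\eps_1(\phi_l)\to\eps\le I_n/n<M_q$. By (\ref{lip}), Lemma~\ref{compact}
applies. After translations we obtain a weak limit $\phi$ with
$\eps_1(\phi)\le\eps$. Lower semicontinuity of $\E$ gives $E_n(\phi)\le I_n$, so
$\phi$ is a minimizer. It is non-zero because $\eps_1(0)=M_q$, and therefore
$I_n\ge\|\phi\|_w^2>0$.

Along this sequence, $n\eps_1$ and the two terms of (\ref{identity}) are each
lower semicontinuous, and their sum converges to its value at $\phi$. Each term
must therefore converge. Thus $\|\phi_l\|_w\to\|\phi\|_w$, which turns weak
convergence into norm convergence.
\end{proof}

\section{Properties of the Minimizer}

The field equations require an argument, because $E_n$ is not smooth. The
valence level may be degenerate, its residue could diverge, and the sea energy
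has a cusp when a level crosses zero.

Let $\Pi$ project on $\ker h_\phi(0)$. For a Schwartz field $\eta$, let $v_i$ be
the eigenvalues of $\Pi V_\eta\Pi$ on this kernel, and define
\begin{equation}
 \mathcal L(\eta)=\frac1G\int\Phi\cdot\eta\,\d^3x
 -N_c\int\frac{\d\omega}{2\pi}\,\e^{-\omega^2}
 \Tr\left[\frac{h_\phi}{\omega^2+h_\phi^2}V_\eta\right].
\end{equation}

\begin{lemma}\label{cusp}
If $\E(\phi)<\infty$, then as $t\to0$
\[
 \E(\phi+t\eta)=\E(\phi)+t\mathcal L(\eta)-\frac{N_c}2\sum_i|tv_i|+o(t).
\]
\end{lemma}

\begin{proof}
Since $h_\phi(\omega^2)-h_\phi(0)=O(\omega^2)$, the resolvent identity gives
$\R_\phi=\Pi/(\i\omega)+O(1)$. The singular term drops out of
$\operatorname{Re}\Tr T$, which is therefore $O(\e^{-\omega^2})$. Use
(\ref{diff}) with $t\eta$ in place of $\eta$, and write
\[
 \ln|\det(1+tT)|=t\operatorname{Re}\Tr T+Y .
\]
The first term and the meson term give $t\mathcal L(\eta)+O(t^2)$. In the
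integral of $Y$, substitute $\omega=|t|y$. For fixed $y\ne0$,
$tT\to\pm\Pi V_\eta/(\i y)$ in trace norm as $t\to0^\pm$. Hence
$Y\to\frac12\sum_i\ln(1+v_i^2/y^2)$. The trace norm of $tT$ is at most $C/|y|$,
so $|Y|\le C/y^2$ for large $|y|$. For bounded $y$, (\ref{detbound}) gives
$|Y|\le\nu\ln(1+C/|y|)+C$. Dominated convergence and
$\int\ln(1+v^2/y^2)\,\d y=2\pi|v|$ complete the proof.
\end{proof}

The baryon number counts the poles of the propagator enclosed by the energy
contour \cite{nls,long}. Since $h_\phi$ is Hermitian for real $\omega$, a pole
can cross the real $\omega$-axis only at $\omega=0$. It does so when a level of
$h_\phi(0)$ changes sign. The sea therefore carries the baryon number
$b(\phi)=N_\phi(0)$, evaluated at $\eps=0$, with zero modes counted as filled.

\begin{theorem}\label{EL}
Let $\phi$ be a minimizer in Theorem~\ref{main}, and let $\eps=\eps_1(\phi)$.

(a) If $\eps>0$, then $b(\phi)=0$ and $\Pi=0$, so $B=n/N_c$. The equation
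$H_\phi(\eps)\psi=\eps\psi$ has a normalized solution. For every such solution
the residue factor $z=(1-\langle\psi,\partial_\eps H_\phi\,\psi\rangle)^{-1}$ is
finite and positive, and for all Schwartz $\eta$
\begin{equation}
 \mathcal L(\eta)+nz\,\e^{\eps^2}\langle\psi,V_\eta\psi\rangle=0 .
\label{ELa}
\end{equation}

(b) If $\eps=0$, the valence level belongs to the sea, $B=b(\phi)\ge1$, and for
all Schwartz $\eta$
\begin{equation}
 \mathcal L(\eta)+\frac{N_c}2\Tr\,\Pi V_\eta=0 .
\label{ELb}
\end{equation}
\end{theorem}

Equation (\ref{ELa}) is the weak form of the self-consistent equations of
ref.~\cite{source}, with the sign of the valence term corresponding to
$S=-G\bar qq$. In (\ref{ELb}), the $\omega$-integral treats zero modes as half
filled and the last term completes their filling.

\begin{proof}
(a) Comparison of $\phi$ with $\bar\phi$ gives $\eps_1(\bar\phi)\ge\eps$. By
(\ref{conj}),
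\begin{equation}
 \lambda_0(\eps',\phi)<-\eps',\qquad\lambda_1(\eps',\phi)>\eps'
 \qquad(0\le\eps'<\eps).
\label{order}
\end{equation}
At $\eps'=0$ this gives $b=0$ and $\Pi=0$. In the limit $\eps'\uparrow\eps$ we
get $\lambda_0\le-\eps$ and $\lambda_1=\eps$. Thus $\eps$ is an isolated
eigenvalue of finite multiplicity, and $\lambda_1$ is the lowest level that
emerges from it under a perturbation. For any normalized eigenvector $\psi$,
degenerate perturbation theory gives
\begin{equation}
 \lambda_1(\eps+s,\phi+t\eta)-(\eps+s)\le-Zs+vt+O(s^2+t^2),
\label{pert}
\end{equation}
where
\[
 v=\int\eta\cdot\varrho\,\d^3x,\qquad
 Z=1-2\eps\int\Phi\cdot\varrho\,\d^3x,\qquad
 \varrho_a=\e^{\eps^2}(\rho\psi)^\dagger\Gamma_a(\rho\psi).
\]
Taking $t=0$ and $s\uparrow0$, we find $Z\ge0$ from (\ref{order}).

Suppose $Z=0$. Then $\varrho$ does not vanish identically, and some $\eta$ has
$v<0$. For any $\kappa>0$, putting $s=-\kappa t$ in (\ref{pert}) gives
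$\eps_1(\phi+t\eta)\le\eps-\kappa t$ for small $t>0$. If
$n\kappa>\mathcal L(\eta)$, Lemma~\ref{cusp} shows that $E_n$ decreases, which is
impossible. Hence $z=1/Z$ is finite and positive.

Now take any $\eta$. Putting $s=zvt+\delta|t|$ with arbitrary $\delta>0$ shows
that $\eps_1(\phi+t\eta)\le\eps+zvt+o(t)$. Minimality gives
$0\le t[\mathcal L(\eta)+nzv]+o(t)$ for both signs of $t$. This is (\ref{ELa}).

(b) Here $\lambda_1(0,\phi)\le0$, so $b\ge1$. If $\lambda_1(0,\phi)<0$, then
$\eps_1=0$ near $\phi$. If $\lambda_1(0,\phi)=0$, then
$\lambda_1(s,\phi+t\eta)\le\max_i(tv_i)+O(s^2+t^2)$, because $H_\phi(s)$ depends
only on $s^2$. In both cases
$\eps_1(\phi+t\eta)\le\sum_i\max(tv_i,0)+o(t)$. Lemma~\ref{cusp} and $n\le N_c$
now give
\[
 0\le E_n(\phi+t\eta)-E_n(\phi)
 \le t\Bigl[\mathcal L(\eta)+\frac{N_c}2\sum_iv_i\Bigr]+o(t)
\]
for both signs of $t$. This is (\ref{ELb}).
\end{proof}

For all $M>M_*$ the soliton is energetically stable in three senses.

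(i) \emph{Against deformation, collapse and decay into free quarks.} No static
field has lower energy, and $I_n<nM_q$. By the last statement of
Theorem~\ref{main}, every field whose energy is close to $I_n$ is close in $\X$
to a minimizer.

(ii) \emph{Against break-up into solitons with fewer valence quarks.} Let
$\phi$ minimize $E_n$, and let $n<n'\le N_c$. Since $\E(\phi)>0$,
\[
 I_{n'}/n'\le\eps_1(\phi)+\E(\phi)/n'<I_n/n .
\]
Hence $I_{n_1+n_2}<I_{n_1}+I_{n_2}$ whenever $n_1+n_2\le N_c$. For $N_c=3$,
\begin{equation}
 I_3<I_2+I_1<3I_1<3M_q .
\label{chain}
\end{equation}
This stability was observed numerically for hedgehogs in ref.~\cite{source}.

(iii) \emph{Against decay into any other baryonic mean-field state.} Consider
any field $\phi$, with quarks added to or removed from poles at real energy,
such that the baryon number is a non-zero integer. Each quark or hole adds a
non-negative energy. If $b(\phi)\ne0$, then $\eps_1$ vanishes at $\phi$ or at
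$\bar\phi$, so already $\E(\phi)\ge I_{N_c}$. If $b(\phi)=0$, at least $N_c$
quarks or holes are present. A pole $\lambda_j(\eps,\phi)=\pm\eps$ has
$\eps\ge\eps_1(\phi)$ if $j\ge1$, and $\eps\ge\eps_1(\bar\phi)$ if $j\le0$. A
continuum state costs at least $M_q$. The total energy is again at least
$I_{N_c}$. The minimizer of $E_{N_c}$ is thus the lightest state with non-zero
baryon number.

The solutions reported in refs.~\cite{nls,long} have positive valence energy, as
in case (a). Case (b) requires $\|V_\phi\|\ge\Delta_0$ by (\ref{lip}). Since $w$
is proportional to $N_c$, it then requires $\E\ge cN_c$, with $c$ depending only
on $M$ and $m$. It is therefore excluded if $nM_q\le cN_c$. We have not excluded
it for $n=N_c$ at physical parameters, nor shown that $B=1$ in that case.

In the class of fields used in the numerical work, however, the baryon number
can be prescribed. To have $B=1$, all levels with $j\le1$ are filled and all
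others are empty. By (\ref{conj}), the energy is
\begin{equation}
 E^{B=1}(\phi)=\E(\phi)+N_c\sum_{j\le1}\eps_j(\phi)
   +N_c\sum_{j\le-1}\eps_j(\bar\phi).
\label{B1}
\end{equation}
Only finitely many terms are non-zero. For $b=0$ or $1$ this expression equals
$E_{N_c}$.

\begin{theorem}\label{hh}
For $M>M_*$, the energy (\ref{B1}) attains its minimum among hedgehog fields
$S=S(|\vec x|)$, $P_a=\hat x_aP(|\vec x|)$. The minimum lies strictly between $0$
and $N_cM_q$.
\end{theorem}

\begin{proof}
The trial fields of Lemma~\ref{bind} are hedgehogs with $\bar\phi=\phi$ and
$\lambda_0\le0$. For them $E^{B=1}=E_{N_c}<N_cM_q$. By Theorem~\ref{sea}, a
minimizing sequence has a subsequence $\phi_l$ that converges weakly to a
hedgehog $\phi$.

The functions $|(\phi_l-\phi)_L|$ are radial and uniformly Lipschitz, and they
are bounded in $L^6$ by Sobolev's inequality. They therefore decay at infinity
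uniformly in $l$. They also tend to zero pointwise, hence uniformly. By
(\ref{Vbound}), $V_{\phi_l}\to V_\phi$ in norm. Equation (\ref{lip}) then gives
$\eps_j(\phi)\le\liminf_l\eps_j(\phi_l)$ for every $j$, and likewise for
$\bar\phi$. Fatou's lemma and Theorem~\ref{sea} show that $\phi$ is a minimizer.
It is non-zero because $E^{B=1}(0)=N_cM_q$, so its energy is positive.
\end{proof}

With $f_\pi$ and $m_\pi$ at their physical values, the free-quark pole
disappears at $M\simeq309$~MeV, while the numerical solitons set in near
$280$~MeV \cite{nls}. Our theorems cover every parameter set without a
free-quark pole, and they prove that binding begins before the pole disappears.
They do not locate the onset, and they do not decide whether the absolute
minimizer is a hedgehog.

\section{Consequences for Related Models}

With a local coupling, a narrow and deep scalar well can shift a Dirac level by
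a finite amount although $\int\phi^2\,\d^3x$ is arbitrarily small. This is what
permits the collapse of the proper-time soliton \cite{collapse}. In the
non-local model, (\ref{Vbound}) and (\ref{identity}) give
\[
 \|V_\phi\|^2\le C\,\E(\phi)
\]
for every field. A finite shift of a level always costs a finite energy, which
explains why the chiral-circle constraint is unnecessary.

For slowly varying fields, $\|\phi\|_w^2$ reduces to a mass term and a gradient
term, as in a linear $\sigma$-model. Unlike a truncated gradient expansion, it
bounds the full sea energy from below at every amplitude and wavelength. The
algebra leading to (\ref{identity}) uses only the gap equation, the positivity
of the regulator and the convergence of the traces, so it is not tied to the
Gaussian form.

Finally, ref.~\cite{source} proposes to regard the one-quark soliton as a
constituent quark. Theorem~\ref{main} shows that the corresponding minimum $I_1$
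is finite and positive even when the vacuum propagator has no real pole. By
(\ref{chain}), the three-quark minimum lies strictly below three such energies
for every $M>M_*$.

\end{document}
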